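# A short elementary proof of the clustering theorems for block Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders, Proutière and Yun proved a lower bound on the error of clustering a block Markov chain from one trajectory. They also showed that a spectral step followed by likelihood improvement matches this bound up to a constant in the exponent. We give a short, self-contained proof of the lower bound and of the guarantees for both steps. After conditioning on the sequence of cluster labels, the argument rests on one counting lemma and one exponential Markov inequality. It also removes the constant gap in the exponent.

## 1. The model and previous results

The set $V=\{1,\dots,n\}$ is divided into $K\ge2$ clusters $V_a=\sigma^{-1}(a)$ of sizes $n_a\sim\alpha_an$, with $\alpha_a>0$. Let $p$ be a positive $K\times K$ stochastic matrix with stationary law $\pi$. Let $\eta$ bound the ratio of any two entries in the same row or column of $p$. The parameters $K,\alpha,p$ are fixed.

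The *block Markov chain* has transition probabilities
$$P_{xy}=\frac{p_{ab}\,\mathbf 1[x\ne y]}{n_b-\mathbf 1[a=b]}\qquad(x\in V_a,\ y\in V_b).$$
It starts from its stationary law, which gives mass $\pi_a/n_a$ to each state of $V_a$. We observe $X_0,\dots,X_T$ and assume
$$d:=T/n\to\infty .$$
Let $A_{xy}$ count the observed steps from $x$ to $y$, and put $A(S,U)=\sum_{x\in S,\,y\in U}A_{xy}$.

Clustering errors are counted after the best permutation of the labels. An algorithm is *$(\varepsilon,1)$-locally good* if its expected number of errors is at most $\varepsilon$ for every partition with $|n_a-\alpha_an|\le1$ for all $a$.

### The algorithm of [1]

**Spectral step.** Let $\Gamma$ be $V$ without its $\lfloor nd^{-d}\rfloor$ most visited states. A subscript $\Gamma$ on a matrix means that entries outside $\Gamma\times\Gamma$ are set to zero. Let $R$ be the rank-$K$ truncated singular value decomposition of $A_\Gamma$, and represent $x$ by $Y_x=(R_{x\cdot},R_{\cdot x})\in\mathbb R^{2n}$.

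In each of $K$ rounds, choose a ball of radius $h$, centred at some $Y_x$, that covers the most uncovered states. These states form a cluster. Finally, assign each remaining state to its nearest centre. The radius may be any sequence with
$$d\ln d+d^2/n^2\ \ll\ nh^2\ \ll\ d^2. \tag{1}$$
For example, $nh^2=d^{3/2}+d^2/n$ works for every $T$. Section 7 compares (1) with the conventions of [1].

**Improvement step.** Given clusters $\hat V_a$, put
$$\hat\alpha_a=\frac{|\hat V_a|}{n},\qquad \hat\pi_a=\frac{A(\hat V_a,V)}{T},\qquad \hat p_{ab}=\frac{A(\hat V_a,\hat V_b)}{A(\hat V_a,V)}.$$
Simultaneously move every state $x$ to a cluster $c$ maximizing
$$\hat\ell_x(c)=\sum_k\Big[A(x,\hat V_k)\ln\hat p_{ck}+A(\hat V_k,x)\ln\frac{\hat p_{kc}}{\hat\alpha_c}\Big]-d\,\frac{\hat\pi_c}{\hat\alpha_c}.$$
Write $\ell_x(c)$ for the same score computed with the true partition and the true $\alpha,\pi,p$. Let $E_r$ be the number of errors after the spectral step and $r$ improvement steps.

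### Previous results

Define $K\times K$ arrays $\lambda^a$ and the Poisson divergence by
$$\lambda^a_{kl}=\frac{\pi_kp_{ka}p_{al}}{\alpha_a},\qquad \mathrm D(\mu\|\lambda)=\sum_{k,l}\Big(\mu_{kl}\ln\frac{\mu_{kl}}{\lambda_{kl}}-\mu_{kl}+\lambda_{kl}\Big).$$
The array $\lambda^a$ has row sums $\pi_kp_{ka}/\alpha_a$, column sums $\pi_ap_{al}/\alpha_a$ and total $\pi_a/\alpha_a$. Substituting these shows that the information quantity $I(\alpha,p)$ of [1] equals
$$I=\min_{a\ne b}\mathrm D(\lambda^a\|\lambda^b).$$

The main result of [1] consists of its Theorems 1–3. For $I>0$ they state the following. (The degenerate case $I=0$ of the first is treated in Section 7.)

* **(A)** Every $(\varepsilon,1)$-locally good algorithm has $\varepsilon\ge Cn\,e^{-Id(1+o(1))}$.
* **(B)** $E_0/n=O_{\mathbb P}(\ln d/d)$.
* **(C)** $E_r/n=O_{\mathbb P}\big((\ln d/d)^r+e^{-c_0Id}\big)$, where $c_0=\alpha_{\min}^2/(720\,\eta^3\alpha_{\max}^2)$.

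Sanders and Senen-Cerda [2] removed the logarithm from the underlying spectral norm bound, for a variant with self-loops, using the same strategy. The method was extended to block Markov decision processes in [3, 4]. I know of no proof of (A)–(C) simpler than the original, and of no result closing the gap between the exponents in (A) and (C).

## 2. What is proved here

With array operations taken entrywise, put
$$\phi_{ab}(s)=\sum_{k,l}\big[(1-s)\lambda^a+s\lambda^b-(\lambda^a)^{1-s}(\lambda^b)^s\big]_{kl},\qquad J=\min_{a\ne b}\ \max_{0\le s\le1}\phi_{ab}(s).$$
The maximum is the Chernoff–Hellinger divergence of Abbe and Sandon [5].

**Theorem.**

**(a)** Every $(\varepsilon,1)$-locally good algorithm has $\varepsilon\ge ne^{-(J+o(1))d}$.

**(b)** If $I>0$, then $E_0\le Cn\ln d/d$ with probability tending to one.

**(c)** If $I>0$, then for each fixed $\gamma>0$ there is a constant $C_\gamma$ such that, with probability tending to one,
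$$E_r\le(C_\gamma/d)^rE_0+ne^{-(J-\gamma)d}\qquad\text{for all }r\ge0\text{ simultaneously.}$$
Moreover, $\mathbb E E_r\le ne^{-(J-o(1))d}+o(1)$ for $r\ge\ln n$.

**The theorem implies (A)–(C).** The function $\phi_{ab}$ is concave, with $\phi_{ab}(0)=0$ and $\phi_{ab}'(0)=\mathrm D(\lambda^a\|\lambda^b)$. Hence $J\le I$, and (a) gives (A). Part (b) gives (B).

Next, $\lambda^a/\lambda^b\le\kappa:=\eta^2\alpha_{\max}/\alpha_{\min}$. Since $\ln z\le z-1$,
$$\mathrm D(\lambda^a\|\lambda^b)\le\sum\frac{(\lambda^a-\lambda^b)^2}{\lambda^b}\le4\kappa\sum\big(\sqrt{\lambda^a}-\sqrt{\lambda^b}\big)^2=8\kappa\,\phi_{ab}(1/2).$$
Thus $J\ge I/(8\kappa)\ge90c_0I$, and (c) with $\gamma=J/2$ gives (C).

The theorem also locates the exact recovery threshold. If $T\sim\tau n\ln n$, the expected number of errors of the algorithm tends to zero when $\tau J>1$. No $(o(1),1)$-locally good algorithm exists when $\tau J<1$.

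**What is simpler.** The main contribution is the proof.

| Ingredient in [1] | Replacement here |
|---|---|
| Mixing times, pseudo-spectral gaps and Paulin's Bernstein inequality [6] | Chebyshev's inequality for the fixed $K$-state chain, then Lemma 2 |
| An auxiliary chain with an extra cluster, its stationary law, and the mean and variance of its log-likelihood | A counting lemma (Lemma 1), used for both the lower and the upper bound |
| The heavy-pairs case analysis, quoted from [8] | One dyadic sum, given in full |
| A core of well-behaved states built by peeling, and a four-term score decomposition | One deterministic recursion |

**Credit.** The light/heavy split is due to Kahn and Szemerédi [7], and was adapted to sparse graphs by Feige and Ofek [8]. Splitting time modulo 3 is a variant of the even/odd split in [1]. Testing Poisson profiles follows [5]. Deducing contraction from the sparsity of small sets goes back at least to Alon and Kahale [9]; related recursions for stochastic block models appear in [10, 11]. The proof of (A) in [1] passes through a variational form of $J$, so the exponent in (a) is not new. The new conclusion is that the algorithm of [1] attains it.

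Below, $n$ is large, and $C,c>0$ are constants depending only on $K,\alpha,p$ that may change from line to line. For matrices, $\|\cdot\|$ is the operator norm.

## 3. Conditioning on the labels

The chain can be generated in two stages. First draw a stationary chain $(Z_t)_{t\in\mathbb Z}$ with transition matrix $p$. Then draw $X_0$ uniformly from $V_{Z_0}$, and successively draw $X_t$ uniformly from $V_{Z_t}\setminus\{X_{t-1}\}$.

Consider the number of times $t\in[0,T]$ with $(Z_{t-1},Z_t,Z_{t+1})=(k,a,l)$. Its mean is $(T+1)\pi_kp_{ka}p_{al}$. Its variance is $O(T)$, since the powers of the fixed positive matrix $p$ converge geometrically. Call $Z$ *typical* if all these counts are within $Td^{-1/4}$ of their means. By Chebyshev's inequality, $Z$ is atypical with probability $O(\sqrt d/T)=o(1/n)$.

**Unless stated otherwise, we now condition on a typical $Z$.** All estimates are uniform over typical $Z$. In particular, the matrix
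$$B_{xy}=\frac{A(V_a,V_b)}{n_an_b}=\frac dn\Big(\frac{\pi_ap_{ab}}{\alpha_a\alpha_b}+o(1)\Big)\qquad(x\in V_a,\ y\in V_b) \tag{2}$$
is now deterministic. It has rank at most $K$.

### One state

Give time $t$ the *type* $(Z_{t-1},Z_{t+1})$. Let $m_{kl}(x)$ count the visits to $x$ at times of type $(k,l)$, and write $|m|=\sum m_{kl}$. Let $Q_a$ be the law of an array of independent Poisson variables with means $d\lambda^a_{kl}$.

The row and column sums of $m(x)$ are within 1 of $A(V_k,x)$ and $A(x,V_l)$, respectively. Therefore
$$\ell_x(b)-\ell_x(a)=\ln\frac{Q_b(m(x))}{Q_a(m(x))}+O(1). \tag{3}$$

**Lemma 1.** Fix $M$. Uniformly over $x\in V_a$ and nonnegative integer arrays with $|m|\le Md$,
$$\mathbb P(m(x)=m)=e^{o(d)}Q_a(m).$$

*Proof.* Given the past, the probability that $X_t=x$ is zero if $Z_t\ne a$ or $X_{t-1}=x$. Otherwise it is $(1+o(1))/(\alpha_an)$. So the possible sets of visit times are the subsets of $\{t:Z_t=a\}$ with no two consecutive elements. Since $Md=o(T)$, each such set of size $|m|$ has probability
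$$(\alpha_an)^{-|m|}\,e^{-d\pi_a/\alpha_a+o(d)}.$$
Count the sets with type counts $m$ by choosing their elements one at a time. Earlier choices exclude at most $3Md=o(T)$ times, so the number of sets is
$$e^{o(d)}\prod_{k,l}\frac{(T\pi_kp_{ka}p_{al})^{m_{kl}}}{m_{kl}!}.$$
The product of the two displays is $e^{o(d)}Q_a(m)$. ∎

### Linear statistics

Write $\langle f,A\rangle=\sum f_{xy}A_{xy}$. Functions of $f$ are taken entrywise.

**Lemma 2.** There is a random matrix $\bar A$, with $0\le\bar A_{xy}\le Cd/n$ and $\|\bar A-B\|\le Cd/n$, that has the following property. For every fixed real matrix $f$ and every $L>0$, with probability at least $1-3e^{-L}$,
$$\langle f,A\rangle\le\langle e^f-1,\bar A\rangle+3L .$$

*Proof.* Let $\mathcal F_t$ be generated by $X_0,\dots,X_t$, and trivial for $t<0$. Let $\nu_t$ be the law of $(X_{t-1},X_t)$ given $\mathcal F_{t-3}$, and put $\bar A=\sum_{t=1}^T\nu_t$.

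Suppose $(Z_{t-1},Z_t)=(a,b)$. Given $\mathcal F_{t-3}$, a state $x\in V_a$ is forbidden at time $t-1$ only if $X_{t-2}=x$, which has probability $O(1/n)$. Hence $\nu_t(x,y)=(1+O(1/n))/(n_an_b)$ for distinct $x\in V_a$ and $y\in V_b$, and $\nu_t$ vanishes elsewhere. It follows that
$$\bar A_{xy}=(1+O(1/n))\,B_{xy}\mathbf 1[x\ne y].$$
All absolute row and column sums of $\bar A-B$ are thus at most $Cd/n$, and so is its norm.

Put $\xi_t=\langle e^f-1,\nu_t\rangle$. The variable $\exp(f_{X_{t-1}X_t}-\xi_t)$ is $\mathcal F_t$-measurable, and its mean given $\mathcal F_{t-3}$ is $(1+\xi_t)e^{-\xi_t}\le1$. So the product of these variables over a residue class modulo 3 has mean at most 1. By Markov's inequality, its logarithm exceeds $L$ with probability at most $e^{-L}$. Add the three logarithms. ∎

Put $G=A+A^{\mathsf T}$ and $\deg x=G(x,V)$, so that $|m(x)|\le\deg x\le2|m(x)|$. We record two consequences of Lemma 2.

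First, taking $f$ to be the indicator of the pairs containing $x$ gives
$$\mathbb P(\deg x>Cd+3L)\le3e^{-L}. \tag{4}$$

Second, with probability at least $1-3n^{-2}$,
$$\theta\,G(S,U)\le Ce^\theta\,\frac dn\,|S||U|+Cs\ln\frac{en}{s} \tag{5}$$
holds for all $\theta>0$, all real $s\in(0,n]$, and all sets with $|S|,|U|\le s$.

To prove this, note that $s\ln(en/s)$ is increasing, so we may assume $s=\max(|S|,|U|)\ge1$. For each pair $S,U$ it suffices to treat the single deterministic $\theta$ for which (5) gives the best bound on $G(S,U)$. Apply Lemma 2 with $f=\theta\mathbf 1_{S\times U}$ and $L=5s\ln(en/s)$, and add the bounds for $(S,U)$ and $(U,S)$. For each $s$ there are at most $(en/s)^{2s}$ pairs, and $(en/s)^s\ge n$. The total failure probability is therefore at most $3\sum_{s=1}^n(en/s)^{-3s}\le3n^{-2}$.

## 4. Proof of (a)

In this section $\mathbb P_\sigma$ denotes the unconditional law of the trajectory. Choose $a\ne b$ attaining the minimum in $J$.

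**Reduction to two partitions.** Take $n_a=\lceil\alpha_an\rceil$ and $n_b=\lfloor\alpha_bn\rfloor$. Their sum differs from $(\alpha_a+\alpha_b)n$ by less than 1. So the other numbers $\alpha_kn$ can be rounded up or down to make the total $n$.

Draw $\sigma$ uniformly with these cluster sizes, and draw distinct $x,y\in V_a$ uniformly. Obtain $\sigma'$ by moving $x$ to cluster $b$. Both partitions satisfy the size condition in the definition of local goodness. Given either partition, each of $x$ and $y$ is uniform in its own cluster.

Run a locally good algorithm, and guess $\sigma$ if it puts $x$ and $y$ together and $\sigma'$ otherwise. A wrong guess means that $x$ or $y$ is misclassified. So the two error probabilities, averaged over $(\sigma,x,y)$, sum to at most $C\varepsilon/n$. For any test their sum is at least $\sum_\omega\min(\mathbb P_\sigma(\omega),\mathbb P_{\sigma'}(\omega))$, which by symmetry does not depend on $(\sigma,x)$. Hence
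$$\frac{C\varepsilon}{n}\ge\sum_\omega\min\big(\mathbb P_\sigma(\omega),\mathbb P_{\sigma'}(\omega)\big)=\mathbb E_\sigma\min\Big(1,\frac{\mathbb P_{\sigma'}(X)}{\mathbb P_\sigma(X)}\Big). \tag{6}$$

**One ambiguous profile.** The concave function $\phi_{ab}$ vanishes at 0 and 1, so it has a maximizer $s\in(0,1)$. Put $\mu=(\lambda^a)^{1-s}(\lambda^b)^s$. The equation $\phi_{ab}'(s)=0$ reads
$$\sum\mu\ln(\lambda^b/\lambda^a)=\sum(\lambda^b-\lambda^a).$$
Substituting it gives $\mathrm D(\mu\|\lambda^a)=\mathrm D(\mu\|\lambda^b)=\phi_{ab}(s)=J$. For $m^*=\lfloor d\mu\rfloor$, Stirling's formula now shows that $Q_a(m^*)$ and $Q_b(m^*)$ are both $e^{-Jd+o(d)}$.

By Lemma 1, the event that $Z$ is typical and $m(x)=m^*$ has probability $e^{-Jd+o(d)}$ under $\sigma$. On this event, compute $\ln(\mathbb P_{\sigma'}(X)/\mathbb P_\sigma(X))$ step by step:

* Each of the $O(d)$ steps from $V_k$ to $x$ contributes $\ln\frac{p_{kb}\alpha_a}{p_{ka}\alpha_b}+o(1)$.
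* Each of the $O(d)$ steps from $x$ to $V_l$ contributes $\ln\frac{p_{bl}}{p_{al}}+o(1)$.
* Each of the other $(\pi_a+o(1))T$ steps into $V_a$ contributes $(1+o(1))/(\alpha_an)$.
* Each of the other $(\pi_b+o(1))T$ steps into $V_b$ contributes $-(1+o(1))/(\alpha_bn)$.

The remaining steps contribute zero, and $X_0$ contributes $O(1)$. The total is $\ell_x(b)-\ell_x(a)+o(d)$, which is $o(d)$ by (3). So the right side of (6) is at least $e^{-Jd+o(d)}$. ∎

## 5. Proof of (b)

**Lemma 3.** With probability $1-O(n^{-2}+d^{-d})$,
$$\|A_\Gamma-B\|\le C\big(\sqrt{d\ln d}+d/n\big).$$

*Proof.* **Trimming.** Apply (4) with $L=2d\ln d$, and then Markov's inequality. With probability at least $1-3d^{-d}$, at most $nd^{-d}$ states are visited more than $Cd\ln d$ times. All of these are trimmed. Hence $\deg x\le D$ on $\Gamma$, where we choose a deterministic $D=4^q$ with $q$ an integer and $d\le D\le Cd\ln d$.

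We have $\|B_\Gamma-B\|_F^2\le Cd^{2-d}$ by (2), and $\|(\bar A-B)_\Gamma\|\le Cd/n$ by Lemma 2. It remains to show that $W=(A-\bar A)_\Gamma$ has norm at most $C\sqrt D$.

**Rounding.** Let $\mathcal N=\{u\in\mathbb Z^n:\|u\|^2\le16n\}$. Then
$$|\mathcal N|\le e^{16n}\Big(\sum_{k\in\mathbb Z}e^{-k^2}\Big)^n\le e^{17n}.$$
Scale a top pair of singular vectors of $W$ to length $4\sqrt n$, and round their coordinates toward zero. Each vector moves by at most $\sqrt n$. We obtain $u,v\in\mathcal N$, supported on $\Gamma$, with
$$u^{\mathsf T}(A-\bar A)v=u^{\mathsf T}Wv\ge(16n-4n-4n)\|W\|.$$
So it suffices to bound the left side by $Cn\sqrt D$. Call $(x,y)$ *light* if $|u_xv_y|\le\sqrt D$, and *heavy* otherwise. For all $u,v\in\mathcal N$,
$$\sum_{x,y}u_x^2v_y^2\bar A_{xy}\le CnD. \tag{7}$$

**Light pairs.** Let $f_{xy}=u_xv_y/\sqrt D$ on light pairs and $f_{xy}=0$ elsewhere. Then $e^f-1\le f+f^2$. Apply Lemma 2 with $L=35n$ to every $(u,v)\in\mathcal N^2$, and use (7). With probability at least $1-3e^{-n}$, all of them satisfy
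$$\sum_{\rm light}u_xv_y(A-\bar A)_{xy}\le\sqrt D\,\big(\langle f^2,\bar A\rangle+105n\big)\le Cn\sqrt D .$$

**Heavy pairs.** Here $|u_xv_y|\le u_x^2v_y^2/\sqrt D$, so (7) bounds the contribution of $\bar A$ by $Cn\sqrt D$.

For the contribution of $A$, let $w_x$ be $\max(|u_x|,|v_x|)$ rounded up to a power of 2, with zero left unchanged. For $i\ge0$ put
$$S_i=\{x:w_x=2^i\}\subseteq\Gamma,\qquad s_i=\max\big(\#\{x:w_x\ge2^i\},\ 8^{-i}n\big).$$
Since $\sum w_x^2\le Cn$, we have $\sum_i4^is_i\le Cn$. The contribution of $A$ is at most
$$\sum_{i\ge j\ge0,\ \ i+j>q}2^{i+j}\,G(S_i,S_j).$$

If $i-j\ge q$, then $2^{i+j}\le4^i/\sqrt D$. By the degree bound, these terms sum to at most $\sqrt D\sum_i4^i|S_i|\le Cn\sqrt D$.

For the other terms, put $k=q-i+j\ge1$ and $l=i+j-q\ge1$. Then $j=(k+l)/2\le kl$, so $\ln(en/s_j)\le1+j\ln8\le4kl$. Inequality (5) with $\theta=l\ln2$ and $s=s_j$ gives
$$G(S_i,S_j)\le C\,2^l\,\frac dn\,s_is_j+Cks_j.$$
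Since $2^{i+j+l}=4^{i+j}/\sqrt D$ and $2^{i+j}=4^j2^{-k}\sqrt D$, it follows that
$$2^{i+j}G(S_i,S_j)\le C\sqrt D\,\Big(\frac{(4^is_i)(4^js_j)}{n}+k2^{-k}\,4^js_j\Big).$$
Sum the first term over $(i,j)$ and the second over $(j,k)$. Both sums are at most $Cn\sqrt D$. ∎

We now work on the event of Lemma 3.

**The points are close to separated centres.** For $x\in V_a$ put $\bar Y_a=(B_{x\cdot},B_{\cdot x})$. The matrix $R$ is a best rank-$K$ approximation of $A_\Gamma$ in operator norm, and $B$ has rank at most $K$. So $\|R-B\|\le2\|A_\Gamma-B\|$. As $R-B$ has rank at most $2K$,
$$\Delta:=\sum_x\|Y_x-\bar Y_{\sigma(x)}\|^2=2\|R-B\|_F^2\le C\,(d\ln d+d^2/n^2).$$

By (2), each of the $2K$ blocks of coordinates of $(n/d)\bar Y_a$ converges to a row or column sum of $\lambda^a$, times a positive factor independent of $a$. These sums determine the positive rank-one array $\lambda^a$, and $I>0$ says that the arrays are distinct. Each block has at least $cn$ coordinates, so
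$$\|\bar Y_a-\bar Y_b\|\ge\rho:=cd/\sqrt n\qquad(a\ne b).$$
Condition (1) gives $h=o(\rho)$ and $\Delta=o(nh^2)$.

**The greedy balls find these centres.** Call $x$ *central* if $\|Y_x-\bar Y_{\sigma(x)}\|\le h/2$. All but $o(n)$ states are central. A ball of radius $h$ centred within $3h/2$ of $\bar Y_a$ contains no central state of another cluster.

We show by induction that each round chooses a centre within $3h/2$ of $\bar Y_a$ for some previously unused $a$, and covers all but $o(n)$ states of $V_a$. For every unused $b$, the central states of $V_b$ are still uncovered and lie within $h$ of one another. So the next ball covers at least $n_b-o(n)$ new states, for every unused $b$.

Only $o(n)$ of these new states are noncentral or belong to used clusters. The ball therefore contains a central state of some unused $V_a$, and its centre is within $3h/2$ of $\bar Y_a$. It covers at least $n_a-o(n)$ new states, each of which is noncentral or in $V_a$. This completes the induction.

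A state with $\|Y_x-\bar Y_{\sigma(x)}\|\le\rho/3$ now lies in no wrong ball and is nearest to the correct centre. Thus
$$E_0\le9\Delta/\rho^2\le Cn\ln d/d+C/n .$$
Since $E_0$ is an integer, the last term can be dropped after doubling $C$. ∎

## 6. Proof of (c)

By (4), we can fix $M$ with $\mathbb P(\deg x>Md)\le3e^{-Jd}$. Call $x\in V_a$ *good* if
$$\deg x\le Md\qquad\text{and}\qquad \ell_x(a)-\ell_x(b)>\gamma d/2\quad\text{for all }b\ne a.$$
Let $\beta$ be the number of states that are not good.

**Almost all states are good.** Fix $b\ne a$ and let $s$ maximize $\phi_{ab}$. By (3) and Lemma 1, the probability that $\deg x\le Md$ and $\ell_x(a)-\ell_x(b)\le\gamma d/2$ is at most
$$e^{\gamma d/2+o(d)}\sum_mQ_a(m)^{1-s}Q_b(m)^s=e^{\gamma d/2+o(d)-d\phi_{ab}(s)}.$$
Consequently
$$\mathbb E\beta\le ne^{-(J-\gamma/2-o(1))d}. \tag{8}$$

**One step contracts the error.** Work on the event where (5) and the bound of Lemma 3 hold. Let $\delta>0$ be a small constant depending on $\gamma$. Take *any* labelling whose error set $U$ satisfies $|U|\le\delta n$, and let $U'$ be the error set after one improvement step. We claim that
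$$|U'|\le\beta+(C_\gamma/d)\,|U|. \tag{9}$$

Inequality (5) with $\theta=1$ and $s=n$ gives $G(U,V)\le C\delta T$ for large $n$. Each $A(\hat V_a,\hat V_b)$ is within $G(U,V)$ of $A(V_a,V_b)$. So $\hat\alpha,\hat\pi,\hat p$ are within $C\delta$ of the positive quantities $\alpha,\pi,p$. Replacing first the parameters and then the partition by the true ones, we get
$$|\hat\ell_x(c)-\ell_x(c)|\le C\delta\,(d+\deg x)+C\,G(x,U)$$
for every state $x$ and every cluster $c$. If $\delta$ is small enough, each good $x\in U'$ must therefore have $G(x,U)\ge c_1\gamma d$, where $c_1>0$ depends only on $K,\alpha,p$. This proves (9) when $U$ is empty.

Otherwise, let $S$ be any set of good states in $U'$ with $|S|\le|U|$. Apply (5) with $s=|U|$ and $\theta=\ln(en/s)$:
$$c_1\gamma d\,|S|\le G(S,U)\le\frac{Cd\,|S|}{\ln(1/\delta)}+C|U|.$$
For small $\delta$ this gives $|S|\le(C_\gamma/d)|U|<|U|$. So $U'$ contains fewer than $|U|$ good states, and we may take $S$ to be all of them. This proves (9).

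**Iteration.** Align the labels optimally after the spectral step. By Section 5, $E_0\le\delta n$. Also $C_\gamma/d\le1/2$.

If $\beta\le\delta n/2$, then (9) keeps every error set of size at most $\delta n$, and gives $E_r\le(C_\gamma/d)^rE_0+2\beta$. If $\beta>\delta n/2$, then $E_r\le n\le2\beta/\delta$. In both cases,
$$E_r\le(C_\gamma/d)^rE_0+2\beta/\delta\qquad\text{for all }r\ge0. \tag{10}$$
Including atypical $Z$, the probability that (10) fails is $o(1/n)+O(d^{-d})$. Markov's inequality and (8) now give the first assertion of (c).

For the second, take expectations, using $E_r\le n$ on the exceptional events. For $r\ge\ln n$ we have $n(C_\gamma/d)^r=o(1)$. Also $d^{-d}\le e^{-Jd}$, and $\gamma$ is arbitrary. ∎

## 7. Two boundary cases in the original statements

**The radius.** The proof in [1] assumes $d\ln d\ll nh^2\ll d^2$. Condition (1) is the same whenever $T\le n^3$. Its extra term $d^2/n^2$ accounts for the zero diagonal of $P$, which [1] neglects when treating $\mathbb EA$ as having rank $K$. The threshold $d^{3/2}(\ln d)^{4/3}/n$ displayed in the arXiv version of [1] meets that paper's assumption when read as $h^2$. So read, it satisfies (1) for $T\le n^5$. The choice given after (1) works for all $T$.

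**The case $I=0$.** Read literally, (A) then asserts $\varepsilon\ge cn$ for every $T=\omega(n)$, and this is false. Take $K=2$, $\alpha=(\frac12,\frac12)$ and all $p_{ab}=\frac12$. The largest entries of $P$ occur exactly at the pairs inside a cluster of minimum size. So $P$ determines the partition, and the expected error can be made to vanish if $T$ grows fast enough.

Part (a) holds for all $T$ in this case too. The linear bound holds whenever $T=O(n^3)$, as follows. Choose $a\ne b$ with $\lambda^a=\lambda^b$. Then $p_{al}=p_{bl}$, $p_{ka}/\alpha_a=p_{kb}/\alpha_b$ and $\pi_a/\alpha_a=\pi_b/\alpha_b$.

In Section 4, obtain $\sigma'$ instead by swapping $x$ with a uniform state of $V_b$. Inequality (6) still holds. Only $O(n)$ entries of $P$ and two initial probabilities change, each by a factor $1+O(1/n)$. The chain rule and $\mathrm{KL}\le\chi^2$ give $\mathrm{KL}(\mathbb P_\sigma\|\mathbb P_{\sigma'})=O(T/n^3)$. The Bretagnolle–Huber inequality $\sum\min(P,Q)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ [12, Lemma 2.6] then yields $\varepsilon\ge cn$.

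## References

1. J. Sanders, A. Proutière, S.-Y. Yun. Clustering in block Markov chains. *Ann. Statist.* 48 (2020), 3488–3512. arXiv:1712.09232.
2. J. Sanders, A. Senen-Cerda. Spectral norm bounds for block Markov chain random matrices. arXiv:2111.06201.
3. Y. Jedra, J. Lee, A. Proutière, S.-Y. Yun. Nearly optimal latent state decoding in block MDPs. *AISTATS* 2023. arXiv:2208.08480.
4. T. van Vuren, F. Sloothaak, M. G. Wolf, J. Sanders. Asymptotically optimal reinforcement learning in block Markov decision processes. arXiv:2510.13748.
5. E. Abbe, C. Sandon. Community detection in general stochastic block models: fundamental limits and efficient recovery algorithms. arXiv:1503.00609.
6. D. Paulin. Concentration inequalities for Markov chains by Marton couplings and spectral methods. *Electron. J. Probab.* 20 (2015).
7. J. Friedman, J. Kahn, E. Szemerédi. On the second eigenvalue in random regular graphs. *STOC* 1989.
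8. U. Feige, E. Ofek. Spectral techniques applied to sparse random graphs. *Random Structures Algorithms* 27 (2005), 251–275.
9. N. Alon, N. Kahale. A spectral technique for coloring random 3-colorable graphs. *SIAM J. Comput.* 26 (1997), 1733–1748.
10. S. Guo, E. X. Fang, J. Lu. Tightness and error exponents of SDP with logarithmically many communities. arXiv:2610.09303.
11. B. Liu, J. Wang, M.-C. Yue. Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376.
12. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
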